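\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Irreducibility of spectral Riemann surfaces]{Irreducibility of the spectral Riemann surface for Jacobi matrices with power-like entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the diagonal matrix with entries $n^{2}$ and $B$ the Jacobi matrix with zero diagonal and off-diagonal entries $n^{\alpha}$. We prove that the spectral Riemann surface of the pencil $L+zB$ is irreducible for every $0\le\alpha<2$. Thus all eigenvalues are branches of one analytic function of $z$. Djakov and Mityagin proved this for $\alpha\in[0,0.085]\cup[(2-\sqrt2)/4,1/2]$ and left the other exponents open. We obtain the same conclusion for the diagonal $n^{\gamma}$ whenever $0<\alpha<\gamma$, $\alpha\neq\gamma/2$, and $1/\alpha$ is not an even integer. The proof analyzes the possible factors of the characteristic function of the pencil.
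\end{abstract}

\maketitle

\section{Introduction}

In \cite{DM}, Djakov and Mityagin studied the pencil $H(z)=L+zB$ on $\ell^{2}(\N)$, $\N=\{1,2,\dots\}$, where
\begin{equation}\label{eq:LB}
L=\begin{pmatrix}q_{1}\\&q_{2}\\&&q_{3}\\&&&\ddots\end{pmatrix},\qquad
B=\begin{pmatrix}0&b_{1}\\b_{1}&0&b_{2}\\&b_{2}&0&\ddots\\&&\ddots&\ddots\end{pmatrix},
\end{equation}
with $q_{n}=n^{2}$, $b_{n}=n^{\alpha}$, and $0\le\alpha<2$. The exponent $\alpha=0$ gives the Mathieu matrices, and $\alpha=1/2$ a simplified Jaynes--Cummings model. The analytic set
\[
\mathcal{G}=\{(\lambda,z)\in\C^{2}\mid\lambda\in\spec H(z)\}
\]
is called the spectral Riemann surface. It is irreducible exactly when all eigenvalues of $H(z)$ are analytic continuations of each other.

For the Mathieu equation, irreducibility is a theorem of Sch\"afke; see \cite{MSW} and also \cite{Vo}. For the quartic oscillator, it was predicted in \cite{BW} and proved in \cite{EG}. Finite Jacobi pencils are the subject of the recent paper \cite{Sh}. For the matrices \eqref{eq:LB}, irreducibility was established in \cite[Thm.~3]{DM} for
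\[
\alpha\in[0,0.085]\cup[(2-\sqrt2)/4,1/2].
\]
To our knowledge, no other exponent has been settled; the later paper \cite{ADM} concerns the radii of convergence of the eigenvalues. The proof in \cite{DM} follows Sch\"afke's scheme, which rests on the signs of low-order Taylor coefficients of the eigenvalues. The sum rules used there do not reach the whole range, since the order of the first summable coefficient tends to infinity as $\alpha\to2$.

The purpose of this article is to settle the problem for all $\alpha\in[0,2)$. We also treat the diagonals $q_{n}=n^{\gamma}$ with arbitrary $\gamma>\alpha$, apart from the exponents $\alpha=0$, $\alpha=\gamma/2$, and $\alpha=1/2,1/4,1/6,\dots$. The main result is Theorem~\ref{thm:main}.

Our starting point is the method of \cite{SS,St}. There, the spectrum of a complex Jacobi matrix is identified with the zero set of a characteristic function. This function is at once a Wronskian of solutions and a regularized determinant, and the order of a zero is the algebraic multiplicity \cite{St}. We regard it as an entire function of two variables and ask whether it factorizes. In Section~\ref{sec:char}, we use the determinant to attach to each factor a set of indices and a sequence of meromorphic power sums. In Section~\ref{sec:sum}, these give a short version of Sch\"afke's argument for the few exponents not covered later.

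Section~\ref{sec:res} uses the description by solutions of the difference equation. For large $z$ and bounded $\lambda/z$, the spectrum is governed by two Jost functions of $B$. Going around a zero of one of them shifts the index of an eigenvalue by the multiplicity of that zero. Hence the index set of any factor is eventually periodic.

In Section~\ref{sec:irr}, we exclude such index sets. They would make the power sums almost single-valued near $\lambda=\infty$, which is incompatible with the fractional power of $\lambda$ by which these sums scale.

\section{The characteristic function and its factors}\label{sec:char}

From now on,
\[
q_{n}=n^{\gamma},\quad b_{n}=n^{\alpha},\quad 0\le\alpha<\gamma,\quad\beta:=\gamma-\alpha,\quad t:=z^{2}.
\]
We write $[t^{j}]f$ for the $j$th Taylor coefficient of $f$ at $t=0$. The letters $c,C$ denote positive constants whose values may change.

\subsection{The characteristic function}

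Fix an integer $p\ge2$ with $p\beta>1$. The operators $L^{-1}$ and $BL^{-1}$ belong to the Schatten class $\mathcal{S}_{p}$. Hence $H(z)$ is closed on $\Dom L$ and has compact resolvent. Conjugation by $\diag((-1)^{n})$ replaces $z$ by $-z$, so the spectrum depends on $t$ only. We put
\[
\mathcal{C}:=\{(\lambda,t)\in\C^{2}\mid\lambda\in\spec H(\sqrt t)\}.
\]
For $t\ge0$, the operator is self-adjoint and bounded below, with simple eigenvalues $E_{1}(t)<E_{2}(t)<\cdots$. Each $E_{n}$ is holomorphic near $[0,\infty)$, and $E_{n}(0)=q_{n}$.

\begin{defn}
The \emph{characteristic function} of the pencil is
\[
F(\lambda,t):=\det\nolimits_{p}\big(1+(zB-\lambda)L^{-1}\big).
\]
If $\gamma=2$ and $\alpha\le1$, we take $p=2$, drop the factor $e^{\pi^{2}\lambda/6}$, and use the limit of the determinants of finite sections instead. As in \cite{SS,St}, it reads
\begin{equation}\label{eq:F}
F(\lambda,t)=\prod_{n\ge1}\Big(1-\frac{\lambda}{n^{2}}\Big)\sum_{m\ge0}(-t)^{m}\!\!\sum_{\substack{k_{1},\dots,k_{m}\ge1\\k_{i+1}\ge k_{i}+2}}\!\!x_{k_{1}}\cdots x_{k_{m}},
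\end{equation}
where $x_{k}:=b_{k}^{2}/((q_{k}-\lambda)(q_{k+1}-\lambda))$.
\end{defn}

The function $F$ is entire, its zero set is $\mathcal{C}$, and the order of a zero in $\lambda$ equals the algebraic multiplicity of the eigenvalue; see \cite[Chap.~9]{Si}. Its order of growth is at most $\rho:=p$. In the case \eqref{eq:F}, we have $|F|\le\prod_{n}(1+|\lambda|n^{-2})(1+|t|n^{-2})$, and we put $\rho:=1/2$.

\subsection{Irreducible components}

The arc $\{(E_{n}(t),t)\mid t\ge0\}$ consists of simple zeros of $F$. It therefore lies in exactly one irreducible component of $\mathcal{C}$.

\begin{defn}
We write $m\sim n$ if the $m$th and the $n$th arc lie in the same component. A set $I\subset\N$ is \emph{saturated} if it is a union of equivalence classes.
\end{defn}

\begin{lem}\label{lem:comp}
Every irreducible component of $\mathcal{C}$ contains one of the arcs. If $\N$ is a single class, then $\mathcal{G}$ is irreducible.
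\end{lem}

\begin{proof}
Let the component be the zero set of an entire function $G$, and suppose that it has no point with $t>0$. Take a point $(\lambda_{0},t_{0})$ on it. Since the spectrum is discrete, there is $\lambda_{1}$ with $G(\lambda_{1},t_{0})\ne0$. On the domain $\{t\mid G(\lambda_{1},t)\ne0\}$, let $r(t)$ be the distance from $\lambda_{1}$ to the zeros of $G(\cdot,t)$. By Hartogs' theorem, $-\log r$ is subharmonic or identically $-\infty$. It equals $-\infty$ on the non-polar set $(0,\infty)$, but is finite at $t_{0}$. This contradiction proves the first claim.

If $\N$ is a single class, then $\mathcal{C}$ is thus irreducible, and its regular points with $t\ne0$ form a connected set. The preimage of this set is dense in $\mathcal{G}$ and covers it twice. A small loop around $t=0$ on the graph of $E_{1}$ exchanges the two sheets, so the preimage is connected.
\end{proof}

In particular, $F$ vanishes to first order on each component.

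\subsection{Power sums}

We use the following consequence of Lelong's theorem on canonical products \cite[Chap.~3]{LG}: a union of components of the divisor of an entire function of order at most $\rho$ is itself the divisor of an entire function of order at most $\rho$. For a saturated set $I$, let $F_{I}$ be such a function for the components determined by $I$. For integers $j>\rho$, put
\[
\Phi_{j}^{I}(\lambda):=-j\,[t^{j}]\log\frac{F_{I}(\lambda,t)}{F_{I}(\lambda,0)},\qquad
\phi_{j}(n,\lambda):=-j\,[t^{j}]\log\frac{E_{n}(t)-\lambda}{q_{n}-\lambda}.
\]

For $\lambda\le0$, the operator $K(\lambda):=(L-\lambda)^{-1/2}B(L-\lambda)^{-1/2}$ is a compact real Jacobi matrix with zero diagonal. Its nonzero eigenvalues are simple, and we write them as $\pm t_{i}(\lambda)^{-1/2}$, where $t_{1}(\lambda)<t_{2}(\lambda)<\cdots$. By the Birman--Schwinger principle, $E_{i}(t_{i}(\lambda))=\lambda$.

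\begin{prop}\label{prop:Phi}
Let $I$ be saturated and $j>\rho$.
\begin{enumerate}
\item[i)] The function $\Phi_{j}^{I}$ is meromorphic on $\C$. It can have poles only at $q_{n}$, $n\in I$, and its principal part there is $\phi_{j}(n,\lambda)$.
\item[ii)] For $\lambda\le0$, one has $\Phi_{j}^{I}(\lambda)=\sum_{i\in I}t_{i}(\lambda)^{-j}$.
\item[iii)] If $j>p$, $2\le m\in\N$, and $|\lambda|=(m+\frac12)^{\gamma}$, then $|\Phi_{j}^{I}(\lambda)|\le m^{Cj}$.
\end{enumerate}
\end{prop}

\begin{proof}
Near $(q_{n},0)$, the function $F_{I}$ is zero-free if $n\notin I$. If $n\in I$, it is $E_{n}(t)-\lambda$ times a zero-free function. Moreover, $\phi_{j}(n,\lambda)$ is a polynomial in $1/(q_{n}-\lambda)$ without constant term. This proves (i).

By Hadamard's theorem, $\Phi_{j}^{I}(\lambda)$ is the sum of $t^{-j}$ over the zeros of $F_{I}(\lambda,\cdot)$. These are among the zeros of $F(\lambda,\cdot)$, which are the numbers $y^{-2}$, where $\pm y$ runs through the nonzero eigenvalues of $B(L-\lambda)^{-1}$. This gives (ii). Claim (iii) follows from Weyl's inequality and the bound $\|B(L-\lambda)^{-1}\|_{p}\le Cm$ on the circle.
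\end{proof}

\section{Sum rules for special exponents}\label{sec:sum}

In this section, $\gamma=2$ and $\alpha\le1$. The idea of the argument is due to Sch\"afke and was applied to \eqref{eq:LB} in \cite{DM}, where the case $\alpha=1/2$ is already contained. Writing $E_{n}(t)=n^{2}+e_{1}(n)t+e_{2}(n)t^{2}+\cdots$, we have
\[
\phi_{1}(n,\lambda)=\frac{e_{1}(n)}{\lambda-n^{2}},\qquad
\phi_{2}(n,\lambda)=\frac{2e_{2}(n)}{\lambda-n^{2}}+\frac{e_{1}(n)^{2}}{(\lambda-n^{2})^{2}}.
\]

\begin{prop}\label{prop:special}
If $\gamma=2$ and $\alpha\in[0,1/3]\cup\{1/2,1\}$, then $\N$ is a single class.
\end{prop}

\begin{proof}
From \eqref{eq:F}, we get $\Phi_{1}^{\N}=\sum x_{k}$ and $\Phi_{2}^{\N}=\sum x_{k}^{2}+2\sum x_{k}x_{k+1}$. Add up the residues at $q_{1},\dots,q_{m}$. Only the terms containing $x_{m}$ contribute, and, with $b_{0}:=0$, we obtain
\begin{gather*}
\sum_{n\le m}e_{1}(n)=-\frac{b_{m}^{2}}{2m+1}=:-s_{m},\\
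\sum_{n\le m}e_{2}(n)=\frac{b_{m}^{2}}{(2m+1)^{2}}\left(\frac{b_{m}^{2}}{2m+1}-\frac{b_{m+1}^{2}}{4(m+1)}-\frac{b_{m-1}^{2}}{4m}\right)=:\sigma_{m}.
\end{gather*}
If $\alpha\le1/3$, then $s_{m}$ decreases strictly to $0$, because
\[
(1+1/m)^{2/3}<1+\frac{2}{3m}\le1+\frac{2}{2m+1}.
\]
Further,
\[
\sigma_{m}=\frac{1}{4(2m+1)^{3}}\quad\text{for }\alpha=\tfrac12,\qquad
\sigma_{m}=-\frac{m(m+1)}{4(2m+1)^{3}}\quad\text{for }\alpha=1,
\]
and both sequences tend to $0$ strictly monotonically. Put $j:=1$ if $\alpha\le1/3$, and $j:=2$ otherwise. Then $e_{j}$ is summable, $e_{1}$ is bounded, and the numbers $e_{j}(n)$, $n\ge2$, are nonzero and of one sign.

Outside the disjoint discs $|\lambda-n^{2}|<n/2$, one has $\|B(L-\lambda)^{-1}\|\le4$. Hence, for $|z|<1/4$, the spectrum consists of one eigenvalue $E_{n}(t)$ in each disc. Let $I$ be saturated. Since $F_{I}$ has order at most $1/2$,
\[
F_{I}(\lambda,t)=F_{I}(0,t)\prod_{n\in I}\big(1-\lambda/E_{n}(t)\big).
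\]
Therefore $\Phi_{j}^{I}(\lambda)-\sum_{n\in I}\phi_{j}(n,\lambda)$ is constant. By Proposition~\ref{prop:Phi}(ii),
\[
0\le\Phi_{j}^{I}(-N^{2})\le\Phi_{j}^{\N}(-N^{2})=O\big(N^{1-j(4-2\alpha)}\big)=o(N^{-2}),\qquad N\to\infty.
\]
Thus the constant vanishes. Multiplying by $N^{2}$ and letting $N\to\infty$, we get $\sum_{n\in I}e_{j}(n)=0$. This is impossible for a nonempty $I$ with $1\notin I$.
\end{proof}

\section{Resonances and periodicity of the index sets}\label{sec:res}

Throughout this section, $\alpha>0$. Put
\[
\eps:=1/z,\qquad\mu:=\lambda/z,\qquad V(x):=\eps x^{\beta}-\mu x^{-\alpha}.
\]
The substitution $y_{n}=b_{1}\cdots b_{n-1}u_{n}$ turns the equation $(L-zB)y=\lambda y$ into
\begin{equation}\label{eq:rec}
u_{n-1}=n^{\alpha}V(n)u_{n}-n^{2\alpha}u_{n+1},\qquad n\in\N,
\end{equation}
with the boundary condition $u_{0}=0$. For non-real $\mu$, two solutions can differ in size by more than any power of $n$. We therefore need approximations with exponentially small errors.

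\subsection{Approximate solutions of the Riccati equation}

The ratio $w(n)=u_{n}/u_{n-1}$ satisfies
\begin{equation}\label{eq:ric}
1/w(x)+x^{2\alpha}w(x+1)=x^{\alpha}V(x).
\end{equation}
Let $w^{(0)}(x)=x^{-\alpha}e^{-\kappa}$, where $\kappa$ is a holomorphic solution of $2\cosh\kappa=V(x)$. There are two such branches of $w^{(0)}$. With $\Delta f(x):=f(x+1)-f(x)$, let $w^{(k+1)}(x)$ be the root close to $w^{(0)}(x)$ of
\[
1/w+x^{2\alpha}w=x^{\alpha}V(x)-x^{2\alpha}\Delta w^{(k)}(x).
\]
As in Neishtadt's averaging theorem \cite{Ne}, we perform a number of steps proportional to $|x|$. For $0<\eta\le1/2$, we call a point $x_{0}$ with $|\arg x_{0}|\le\pi/4$ \emph{$\eta$-regular} if $|V|\le1/\eta$ and $|V^{2}-4|\ge\eta$ on the disc $|x-x_{0}|\le\eta|x_{0}|$.

\begin{lem}\label{lem:ric}
There are $\delta,C>0$, depending only on $\eta$ and $\alpha$, with the following property. If $x_{0}$ is $\eta$-regular, $|x_{0}|\ge C$, and $k\le\delta|x_{0}|+1$, then $w^{(k+1)}$ is holomorphic for $|x-x_{0}|\le\eta|x_{0}|/2$, and there
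\[
|w^{(k+1)}-w^{(k)}|\le C2^{-k}|x_{0}|^{-\alpha-1}.
\]
\end{lem}

\begin{proof}
Put $W^{(k)}:=|x_{0}|^{\alpha}w^{(k)}$. The quadratic equation has well separated roots. Hence $W^{(k+1)}(x)=\mathsf{W}(x,\Delta W^{(k)}(x))$, where $\mathsf{W}(x,s)$ is holomorphic and $|\partial_{s}\mathsf{W}|\le C_{1}$ for $|s|\le c_{1}$. Let $\Lambda:=2C_{1}+1$, and let $d_{k}$ be the supremum of $|W^{(k+1)}-W^{(k)}|$ on the disc of radius $\frac34\eta|x_{0}|-k\Lambda$ about $x_{0}$.

By Cauchy's estimate, $\Delta W^{(0)}$ and $d_{0}$ are $O(1/|x_{0}|)$. Also, $|\Delta f(x)|$ is at most $1/(\Lambda-1)$ times the supremum of $|f|$ on the disc of radius $\Lambda$ about $x$. By induction, $d_{k}\le d_{k-1}/2$ and $|\Delta W^{(k)}|\le C/|x_{0}|\le c_{1}$. It suffices to take $\delta=\eta/(8\Lambda)$.
\end{proof}

The iterates are holomorphic in $\eps$ and $\mu$, and $w^{(k)}=w^{(0)}(1+O(1/|x|))$. The function $w^{(k+1)}$ satisfies \eqref{eq:ric} with the error $x^{2\alpha}\Delta(w^{(k+1)}-w^{(k)})=O(|x|^{\alpha}2^{-k})$.

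Consider a range of large $\eta$-regular integers $n$. Let $w_{n}^{\pm}$ be the values at $n$ of iterates of the two branches, with indices between $\delta_{1}n$ and $\delta n$ for some fixed $\delta_{1}>0$. For a solution $u$ of \eqref{eq:rec}, define $A_{n}^{\pm}$ by
\[
(u_{n-1},u_{n})=A_{n}^{+}(1,w_{n}^{+})+A_{n}^{-}(1,w_{n}^{-}).
\]
Then there is $c_{0}=c_{0}(\eta,\delta_{1})>0$ such that
\begin{equation}\label{eq:step}
A_{n}^{\pm}=\frac{1}{w_{n}^{\pm}}\Big(A_{n+1}^{\pm}+O(e^{-2c_{0}n})\big(|A_{n+1}^{+}|+|A_{n+1}^{-}|\big)\Big).
\end{equation}
Another such choice of the indices changes $A_{n}^{\pm}$ by $O(e^{-2c_{0}n})(|A_{n}^{+}|+|A_{n}^{-}|)$.

\subsection{The Jost functions}

Fix $R\ge1$. For a large integer $N$, let
\begin{equation}\label{eq:par}
\eps=2(N\zeta)^{-\beta},\qquad|\zeta-1|\le r,\qquad|\mu|\le R,
\end{equation}
and put $n_{0}:=\lceil C_{0}R^{1/\alpha}\rceil$, $n_{1}:=\lfloor N/2\rfloor$. If $r$ is small and $C_{0}$ is large, all $n\in[n_{0},n_{1}]$ are $\eta$-regular with $\eta=\eta(\alpha,\gamma)$, and $V(n)=2\cos\varphi$ with $0<\Re\varphi<\pi$. Let $w_{n}^{\pm}$ be the iterates of $x^{-\alpha}e^{\mp\ii\varphi}$ with index $\lfloor\delta n\rfloor$. After decreasing $r$ and increasing $C_{0}$, we have $|w_{n}^{+}/w_{n}^{-}|^{\pm1}\le e^{c_{0}}$. None of these constants depends on $R$. The same applies for $\eps=0$ and all $n\ge n_{0}$.

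Put $\Pi_{n}^{\pm}:=\prod_{l=n_{0}}^{n-1}1/w_{l}^{\pm}$ and $a_{n}^{\pm}:=\Pi_{n}^{\pm}A_{n}^{\pm}$. By \eqref{eq:step}, the vectors $a_{n}=(a_{n}^{+},a_{n}^{-})^{T}$ satisfy
\begin{equation}\label{eq:lev}
a_{n}=\big(1+O(e^{-c_{0}n})\big)a_{n+1}.
\end{equation}
For large $C_{0}$, all products of consecutive matrices in \eqref{eq:lev} are within $1/2$ of the identity. For $\eps=0$, there are thus linearly independent solutions $f^{+}$ and $f^{-}$ of \eqref{eq:rec} for which $a_{n}$ tends to $(1,0)^{T}$ and $(0,1)^{T}$, respectively. We call
\[
\psi_{\pm}(\mu):=f_{0}^{\pm}
\]
the \emph{Jost functions}. They are holomorphic for $|\mu|\le R$ and have no common zero. Since $\psi_{-}(\mu)=\overline{\psi_{+}(\bar\mu)}$, they have no real zeros.

For the parameters \eqref{eq:par}, every solution of \eqref{eq:rec} satisfies
\begin{equation}\label{eq:u0}
u_{0}=\Psi_{+}a_{n_{1}}^{+}+\Psi_{-}a_{n_{1}}^{-},
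\end{equation}
with holomorphic functions $\Psi_{\pm}(\zeta,\mu)$. Each matrix in \eqref{eq:lev} is continuous at $\eps=0$, and the bounds are uniform. Hence $\Psi_{\pm}\to\psi_{\pm}$ uniformly as $N\to\infty$.

\begin{prop}\label{prop:zero}
If $1/\alpha$ is not an even integer and $R$ is large enough, then $\psi_{+}$ has a zero in $|\mu|<R$.
\end{prop}

\begin{proof}
Let $\eps=0$. The Wronskian
\[
\mathcal{W}:=(b_{1}\cdots b_{n-1})^{2}(f_{n-1}^{+}f_{n}^{-}-f_{n}^{+}f_{n-1}^{-})
\]
does not depend on $n$. Evaluating it at $n=n_{0}$ gives $|\mathcal{W}|\ge cn_{0}^{-\alpha}$. Letting $n\to\infty$ and using $n^{\alpha}w_{n}^{\pm}\to\mp\ii$ gives
\[
\mathcal{W}=2\ii\lim_{n\to\infty}\frac{(b_{1}\cdots b_{n-1})^{2}}{b_{n-1}\Pi_{n}^{+}\Pi_{n}^{-}}.
\]
The solution with $u_{0}=0$ and $u_{1}=1$ is $u=(\psi_{+}f^{-}-\psi_{-}f^{+})/\mathcal{W}$. The corresponding $y_{n}$ are, up to signs, the orthonormal polynomials $P_{n}(\mu)$ of $B$, indexed so that $P_{1}=1$. For real $\mu$, we have $u_{n-1}^{2}+b_{n-1}^{2}u_{n}^{2}=4A_{n}^{+}A_{n}^{-}(1+o(1))$. Consequently,
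\[
\lim_{n\to\infty}b_{n}\big(P_{n}(\mu)^{2}+P_{n+1}(\mu)^{2}\big)=\frac{2\ii\,\psi_{+}(\mu)\psi_{-}(\mu)}{\mathcal{W}}=:\Omega(\mu).
\]
The left side does not involve $R$, so $\Omega$ is entire. The first $n_{0}$ steps of \eqref{eq:rec} give $|\psi_{\pm}|\le e^{Cn_{0}\log n_{0}}$. Therefore the order of $\Omega$ is at most $1/\alpha$.

We now use the classical Bernstein--Szeg\H{o} approximation. Let $B_{n}$ be the $n\times n$ section of $B$ with $-\ii b_{n}$ added to its last diagonal entry. The $(1,1)$ entry of $(B_{n}-\mu)^{-1}$ is a rational Herglotz function whose imaginary part on $\R$ is $1/(b_{n}(P_{n}^{2}+P_{n+1}^{2}))$. Its moments up to order $2n-2$ are the $(1,1)$ entries of the powers of $B$. By Fatou's lemma,
\begin{equation}\label{eq:mom}
\int_{\R}\frac{\mu^{2k}}{\Omega(\mu)}\,\dd\mu\le\pi(B^{2k})_{1,1}\le\pi(2k^{\alpha})^{2k},\qquad k\in\N.
\end{equation}

Suppose that $\Omega$ has no zeros. Then $\log\Omega$ is a real polynomial of degree $m\le1/\alpha$, and \eqref{eq:mom} forces $m$ to be even and positive. The interval $[k^{1/m},k^{1/m}+1]$ contributes at least $e^{-Ck}k^{2k/m}$ to the integral. Hence $1/m\le\alpha$, and so $1/\alpha=m$, contrary to the assumption. Thus $\psi_{+}\psi_{-}$ has a zero, and by symmetry so does $\psi_{+}$.
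\end{proof}

\subsection{Passing the turning point}

For the parameters \eqref{eq:par} and $|x|$ comparable to $N$, we have $V(x)=2(x/N\zeta)^{\beta}+o(1)$. So there is a turning point near $x=N\zeta$.

For $n\ge3N/2$, one has $|V(n)|\ge2+c$. In terms of $\omega_{n}:=b_{n-1}u_{n}/u_{n-1}$, the recurrence reads
\[
\omega_{n}=\frac{b_{n-1}/b_{n}}{V(n)-\omega_{n+1}}.
\]
This is a uniform contraction of the closed unit disc into a smaller disc. Hence there is a unique solution $u$ with $|\omega_{n}|\le1$ for $n\ge3N/2$ and $u_{n_{2}-1}=1$, where $n_{2}:=2N$. It is holomorphic in $(\zeta,\mu)$, and the corresponding $y$ decays exponentially. The Wronskian of $y$ with any eigenvector vanishes at infinity. Therefore
\begin{equation}\label{eq:crit}
\lambda\in\spec H(z)\iff u_{0}=0.
\end{equation}

The next statement describes this solution for non-real parameters too. We derive it from the maximum principle, in place of the Airy asymptotics of the complex WKB method \cite{FK}. Put $\vartheta(s):=\arccos(s^{\beta})$ and $s_{0}:=\int_{0}^{1}\vartheta(s)\,\dd s>0$.

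\begin{prop}\label{prop:turn}
There is a disc $\mathcal{D}_{0}$ centered at $1$ such that, for large $N$, $\zeta\in\mathcal{D}_{0}$, and $|\mu|\le R$, the coefficients $a_{n_{1}}^{\pm}$ of $u$ do not vanish and
\[
a_{n_{1}}^{+}/a_{n_{1}}^{-}=e^{2\ii S(\zeta,\mu)}.
\]
Here $S$ is holomorphic, real for real arguments, and $S/N\to s_{0}\zeta$ uniformly.
\end{prop}

\begin{proof}
Let $r$ be small, and let $\kappa(s):=\operatorname{arccosh}(s^{\beta})$, positive for $s>1$. Continued above or below $s=1$, it becomes $\ii\vartheta(s)$ or $-\ii\vartheta(s)$, respectively. Let $W_{\pm}(\zeta)$ be the integral of $\kappa(\xi/\zeta)$ from $\xi=1/2$ to $\xi=2$ along a path above or below $\zeta$, respectively. Put $\Pi:=\prod_{n=n_{1}}^{n_{2}-1}n^{\alpha}$. All estimates below are uniform in $\mu$. We divide the proof into 4 parts.

1) \emph{A comparison function.} Consider the rectangle
\[
n_{1}-\tfrac12\le\Re x\le n_{2}-\tfrac12,\qquad -rN/8\le\Im x\le2rN,
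\]
and let $\Gamma$ consist of its left, upper, and right sides, oriented clockwise. For $|\zeta-1|\le r$, the points of $\Gamma$ are $\eta$-regular with a fixed $\eta$. Take the branch $w^{(0)}$ with $\Re\kappa>0$ on the right side and continue it along $\Gamma$. On the left side, it is the branch ``$+$''. Let $k=\lfloor\delta'N\rfloor$ with a small fixed $\delta'$, and put
\[
\ell(x):=-\log\big(x^{\alpha}w^{(k)}(x)\big)=\kappa(x/N\zeta)+o(1),\qquad
\Lambda_{+}:=\int_{\Gamma}\frac{\ell(x)\,\dd x}{1-e^{2\pi\ii x}}.
\]
Then $\Lambda_{+}$ is holomorphic in $(\zeta,\mu)$, and $\Lambda_{+}/N\to W_{+}(\zeta)$. We shall estimate the holomorphic function
\[
g:=A_{n_{1}}^{+}\Pi^{-1}e^{-\Lambda_{+}}-1
\]
by means of the subharmonic function $U_{N}(\zeta):=N^{-1}\log\max_{|\mu|\le R}|g|$.

2) \emph{A disc where $g$ is small.} Let $\mathcal{D}'$ be the disc $|\zeta-1+\ii r/2|\le r/8$. For $\zeta\in\mathcal{D}'$, the turning point lies below the rectangle, and all points of the rectangle are regular. By the residue theorem,
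\[
\sum_{n=n_{1}}^{n_{2}-1}\ell(n)=\Lambda_{+}+O(e^{-cN}),
\]
since the lower side contributes only to the error.

On $[3N/2,3N]$, the numbers $b_{n-1}w^{(k)}(n)$ satisfy the contracting recurrence for $\omega_{n}$ up to $O(e^{-cN})$. Hence $A_{n_{2}}^{+}=1+O(e^{-cN})$ and $A_{n_{2}}^{-}=O(e^{-cN})$. Moreover, $\Re\kappa(\xi/\zeta)\ge c$ for $\xi\in[1/2,2]$. By \eqref{eq:step}, the quotient $A_{n}^{-}/A_{n}^{+}$ thus remains $O(e^{-cN})$ down to $n=n_{1}$, and
\[
A_{n_{1}}^{+}=\big(1+O(e^{-cN})\big)\prod_{n=n_{1}}^{n_{2}-1}1/w^{(k)}(n).
\]
Consequently, $U_{N}\le-c$ on $\mathcal{D}'$.

3) \emph{Upper bounds.} The vectors $\mathbf{u}_{n}:=(u_{n-1},n^{\alpha}u_{n})^{T}$ satisfy
\[
\mathbf{u}_{n}=n^{\alpha}\begin{pmatrix}V(n)&-(n/(n+1))^{\alpha}\\1&0\end{pmatrix}\mathbf{u}_{n+1}.
\]
These matrices vary slowly, and the $m$th power of each has norm at most $Cme^{m|\Re\kappa|}+o(1)$ for fixed $m$. Splitting the product into blocks of a large fixed length, we obtain
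\begin{equation}\label{eq:crude}
\|\mathbf{u}_{n}\|\le\Big(\prod_{l=n}^{n_{2}-1}l^{\alpha}\Big)\exp\Big(N\int_{n/N}^{2}|\Re\kappa(\xi/\zeta)|\,\dd\xi+o(N)\Big),\qquad n_{1}\le n\le n_{2}.
\end{equation}
If $\Im\zeta\le0$, the integral over $[1/2,2]$ equals $\Re W_{+}(\zeta)$, so $U_{N}\le o(1)$. We apply the maximum principle in the lower half of the disc $|\zeta-1|<r$ with $\mathcal{D}'$ removed. It gives $c_{1}>0$ such that
\begin{equation}\label{eq:lower}
U_{N}(\zeta)\le-c_{1}|\Im\zeta|+o(1),\qquad\Im\zeta\le0,\quad|\zeta-1|\le r/4.
\end{equation}

Now let $\Im\zeta\ge0$, and fix a small $\sigma>0$. For $\zeta$ near $1$, the integers between $n_{1}$ and $n':=\lfloor(1-\sigma)N\rfloor$ are regular, so \eqref{eq:step} holds there with a constant $c_{0}(\sigma)$. If $|\zeta-1|\le r'$, with $r'=r'(\sigma)\le r/4$ small enough, then $|w_{n}^{+}/w_{n}^{-}|^{\pm1}\le e^{c_{0}(\sigma)/4}$ in this range. The errors in \eqref{eq:step}, and the error from the change of indices at $n_{1}$, are then smaller than the relative growth of the two branches can compensate. Thus
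\[
|A_{n_{1}}^{+}|\le C\|\mathbf{u}_{n'}\|\prod_{n=n_{1}}^{n'-1}|w_{n}^{+}|^{-1}.
\]
For $\Im\zeta\ge0$, the integral in \eqref{eq:crude} is the real part of the integral of $\kappa$ along a path below $\zeta$. Subtracting $\Re W_{+}$, we get
\[
U_{N}(\zeta)\le2\Big|\Im\Big(\zeta\int_{(1-\sigma)/\zeta}^{1}\vartheta(s)\,\dd s\Big)\Big|+o(1).
\]
The function in the inner brackets is real for real $\zeta$, and its derivative at $\zeta=1$ is $O(\sqrt\sigma)$. So we can choose $\sigma$ and then $r'$ such that
\begin{equation}\label{eq:upper}
U_{N}(\zeta)\le\tfrac12c_{1}\Im\zeta+o(1),\qquad\Im\zeta\ge0,\quad|\zeta-1|\le r'.
\end{equation}

4) \emph{Conclusion.} On the circle $|\zeta-1|=r'$, the bounds \eqref{eq:lower} and \eqref{eq:upper} have negative mean. By the Poisson inequality, $U_{N}\le-c$ on a fixed disc $\mathcal{D}_{0}$ centered at $1$. Hence $g\to0$ there, and $A_{n_{1}}^{+}=\Pi\exp(N(W_{+}+o(1)))$ with a holomorphic exponent.

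Complex conjugation gives the same formula for $A_{n_{1}}^{-}$ with $W_{-}$. Finally,
\[
W_{+}-W_{-}=2\ii\int_{1/2}^{\zeta}\vartheta(\xi/\zeta)\,\dd\xi,\qquad
\frac1N\sum_{n=n_{0}}^{n_{1}-1}\log\frac{w_{n}^{-}}{w_{n}^{+}}\to2\ii\int_{0}^{1/2}\vartheta(\xi/\zeta)\,\dd\xi.
\]
The sum of these two expressions is $2\ii s_{0}\zeta$.
\end{proof}

\subsection{The periodicity theorem}

\begin{thm}\label{thm:per}
Let $\alpha>0$, and suppose that $1/\alpha$ is not an even integer. Then there is $d\in\N$ such that $n\sim n-d$ for all large $n$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:zero}, we can choose $R$ and a zero $\mu_{0}$ of $\psi_{+}$. Let $d$ be its multiplicity. Since $\psi_{-}(\mu_{0})\ne0$, there is a loop $\mu(\tau)$, $0\le\tau\le1$, in $|\mu|<R$, based at $0$, that avoids the zeros of $\psi_{+}\psi_{-}$, winds once around $\mu_{0}$, and winds around no other zero.

By \eqref{eq:u0}, \eqref{eq:crit}, and Proposition~\ref{prop:turn}, the curve $\mathcal{C}$ is given in the local coordinates $(\zeta,\mu)$ by
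\[
\Psi_{+}e^{2\ii S}+\Psi_{-}=0.
\]
For large $N$, the functions $\Psi_{\pm}$ do not vanish along the loop. Put
\[
Z_{\tau}(\zeta):=S(\zeta,\mu(\tau))-\frac{1}{2\ii}\log\Big(-\frac{\Psi_{-}}{\Psi_{+}}\Big)(\zeta,\mu(\tau)),
\]
where the logarithm is continuous and bounded uniformly in $N$. Then $Z_{1}=Z_{0}+\pi d$, and $Z_{0}$ is real for real $\zeta$. Moreover, $Z_{\tau}/N\to s_{0}\zeta$ uniformly. So, on a fixed disc about $1$, all $Z_{\tau}/N$ are univalent, and their images contain a fixed neighborhood of $s_{0}$.

For integers $k$ with $\pi k/N$ near $s_{0}$, put $\zeta_{k}(\tau):=Z_{\tau}^{-1}(\pi k)$. The path $(\zeta_{k}(\tau),\mu(\tau))$ runs through regular points of $\mathcal{C}$, so it stays in one component. It ends at $\zeta_{k}(1)=\zeta_{k-d}(0)$.

The numbers $\zeta_{k}(0)$ are real and increasing, and they give all points of $\mathcal{C}$ with $\lambda=0$ and $\zeta$ near $1$. Hence they correspond to consecutive numbers $t_{n}(0)$. Given a large $n$, take $N:=\lfloor(2\sqrt{t_{n}(0)})^{1/\beta}\rfloor$. Then $t_{n}(0)$ corresponds to some $\zeta_{k}(0)=1+O(1/N)$, and the path joins the $n$th arc to the $(n-d)$th arc.
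\end{proof}

\section{Periodic index sets and irreducibility}\label{sec:irr}

It remains to rule out eventually periodic saturated sets. These include the finite ones.

\subsection{Preliminaries}

Let $\alpha>0$. The function $h(x):=x^{\alpha}/(1+x^{\gamma})$ attains its maximum $h_{*}$ on $(0,\infty)$ at a single point $x_{*}$, and $h''(x_{*})<0$. For real $N\ge1$, put
\[
y_{i}(N):=\frac{N^{2\beta}}{4h_{*}^{2}\,t_{i}(-N^{\gamma})}.
\]
The limit in the next lemma is an instance of the harmonic approximation for difference operators, cf.~\cite{KR}.

\begin{lem}\label{lem:top}
One has $1\ge y_{1}>y_{2}>\dots>0$ and $\sum_{i}y_{i}^{p}\le CN$. For each $i$, the limit of $N(1-y_{i}(N))$ as $N\to\infty$ exists, and these limits increase strictly with $i$.
\end{lem}

\begin{proof}
The off-diagonal entries of $N^{\beta}K(-N^{\gamma})$ are
\[
k_{n}=h(n/N)\left(\frac{n^{\gamma}+N^{\gamma}}{(n+1)^{\gamma}+N^{\gamma}}\right)^{1/2}\le h(n/N).
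\]
This gives the first two claims, since $2p\beta>1$. With $k_{0}:=0$, the quadratic form of $N(2h_{*}-N^{\beta}K)$ is
\[
N\sum_{n}k_{n}|f_{n+1}-f_{n}|^{2}+\sum_{n}N(2h_{*}-k_{n}-k_{n-1})|f_{n}|^{2}.
\]
Write $n=Nx_{*}+\sqrt Ns$. Locally uniformly in $s$, we have $k_{n}\to h_{*}$, and the coefficient of $|f_{n}|^{2}$ tends to $|h''(x_{*})|s^{2}+c_{*}$ with a constant $c_{*}$. Everywhere, this coefficient is at least $c\min(s^{2},N)$.

Hence the piecewise linear interpolations of unit vectors with bounded form, rescaled to the variable $s$, are precompact in $L^{2}(\R)$. Lower semicontinuity and smooth test functions give the two inequalities in the min-max principle. So the $i$th eigenvalue $2h_{*}N(1-\sqrt{y_{i}})$ of the form tends to the $i$th eigenvalue of $-h_{*}\partial_{s}^{2}+|h''(x_{*})|s^{2}+c_{*}$. These eigenvalues are simple.
\end{proof}

Let $I$ be a saturated set whose indicator function $1_{I}$ is eventually $d$-periodic, and let $\theta$ be its density. Put
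\[
\chi:=1_{I}-\theta,\qquad\Phi_{j}:=\Phi_{j}^{I}-\theta\Phi_{j}^{\N}.
\]
Because $\chi$ has mean zero, the poles of $\Phi_{j}$ almost cancel when seen from the negative axis.

\begin{lem}\label{lem:single}
Let $M$ be a large integer and $p<j\le M^{0.95}$. There is a holomorphic function $g_{j}$ on the annulus $\mathcal{A}:=\{(4M)^{\gamma}\le|\lambda|\le(M^{2}/4)^{\gamma}\}$ such that
\[
|g_{j}|\le M^{Cj}\ \text{ on }\mathcal{A},\qquad|g_{j}-\Phi_{j}|\le M^{Cj}e^{-cM}\ \text{ on }\mathcal{A}\cap(-\infty,0).
\]
The constants do not depend on $M$ and $j$.
\end{lem}

\begin{proof}
Apply Cauchy's formula between the circles of radii $(M+\frac12)^{\gamma}$ and $(M^{2}+\frac12)^{\gamma}$. By Proposition~\ref{prop:Phi}, it expresses $\Phi_{j}$ as a holomorphic function on $\mathcal{A}$, bounded by $M^{Cj}$, plus the sum
\begin{equation}\label{eq:poles}
\sum_{M<n\le M^{2}}\chi(n)\phi_{j}(n,\lambda).
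\end{equation}

Let $\mathcal{R}$ be the rectangle $M+\frac12\le\Re\nu\le M^{2}+\frac12$, $|\Im\nu|\le cM$, with $c$ so small that $|\arg\nu^{\gamma}|\le\pi/4$ on it. For $\nu\in\mathcal{R}$, consider the tridiagonal matrix with diagonal entries $(\nu+l)^{\gamma}$, $|l|\le j$, and off-diagonal entries $z(\nu+l)^{\alpha}$, $-j\le l<j$. The other diagonal entries are at distance at least $c/|\nu|$ from $\nu^{\gamma}$. If $|z|\le|\nu|^{-\gamma-3}$, Gershgorin's theorem gives a unique eigenvalue $E(\nu,t)$ within $C|\nu|^{-3}$ of $\nu^{\gamma}$, and it is holomorphic in $(\nu,t)$.

The Taylor coefficients of $E_{n}$ up to $t^{j}$ involve only the sites within distance $j$ of $n$. So, for $\nu=n$, they agree with those of $E(\nu,\cdot)$. Thus
\[
\phi_{j}(\nu,\lambda):=-j\,[t^{j}]\log\frac{E(\nu,t)-\lambda}{\nu^{\gamma}-\lambda}
\]
interpolates $\phi_{j}(n,\lambda)$. It is holomorphic and bounded by $M^{Cj}$ where $|\lambda-\nu^{\gamma}|\ge2$.

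Let $\tilde\chi$ be the $d$-periodic sequence that eventually agrees with $\chi$, and put
\[
\mathcal{K}(\nu):=\frac{\pi}{d}\sum_{m=1}^{d}\tilde\chi(m)\cot\frac{\pi(\nu-m)}{d}.
\]
For $\lambda<0$, the sum \eqref{eq:poles} equals $(2\pi\ii)^{-1}\oint_{\partial\mathcal{R}}\mathcal{K}(\nu)\phi_{j}(\nu,\lambda)\,\dd\nu$. Since $\tilde\chi$ has mean zero, $\mathcal{K}=O(e^{-cM})$ on the horizontal sides. The integrals over the vertical sides are holomorphic in $\lambda\in\mathcal{A}$ and bounded by $M^{Cj}$. Adding them to the two Cauchy integrals defines $g_{j}$.
\end{proof}

\begin{prop}\label{prop:noper}
Let $\alpha>0$ and $\alpha\ne\gamma/2$. Then the only eventually periodic saturated sets are $\emptyset$ and $\N$.
\end{prop}

\begin{proof}
Suppose that $I$ is another one. Then $\chi\not\equiv0$; let $m$ be the least index with $\chi(m)\neq0$. By assumption, $\omega:=e^{4\pi\ii\beta/\gamma}\ne1$. For large $M$, put
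\[
N_{0}:=M^{3/2},\qquad\tau_{0}:=\gamma\log N_{0},\qquad J:=\lfloor M^{0.9}\rfloor,\qquad D:=\lfloor M^{0.8}\rfloor.
\]
For $p<j\le2J$ and $-e^{\tau}\in\mathcal{A}$, define
\[
G_{j}(\tau):=(2h_{*})^{-2j}e^{2\beta j\tau/\gamma}g_{j}(-e^{\tau}).
\]
Then $|G_{j}|\le M^{Cj}$ and
\begin{equation}\label{eq:mono}
G_{j}(\tau+2\pi\ii)=\omega^{j}G_{j}(\tau).
\end{equation}
Since $J\log M=o(M)$, Lemma~\ref{lem:single} and Proposition~\ref{prop:Phi}(ii) give, for real $\tau=\gamma\log N$,
\begin{equation}\label{eq:real}
G_{j}(\tau)=\sum_{i}\chi(i)y_{i}(N)^{j}+O(e^{-cM}).
\end{equation}

First we improve the bound on $G_{j}$. By \eqref{eq:real}, Lemma~\ref{lem:top}, and \eqref{eq:mono}, we have $|G_{j}|\le M^{3}$ on the lines $\Im\tau=0$ and $\Im\tau=2\pi$. These lines cut out a rectangle of height $2\pi$ and width $\gamma\log M-O(1)$, centered at $\Re\tau=\tau_{0}$ up to $O(1)$. At points with $|\Re\tau-\tau_{0}|\le\frac{\gamma}{4}\log M$, the harmonic measure of its vertical sides is $O(M^{-\gamma/8})$. The two-constants theorem and \eqref{eq:mono} yield
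\begin{equation}\label{eq:sharp}
|G_{j}(\tau)|\le e^{J},\qquad|\Re\tau-\tau_{0}|\le\tfrac{\gamma}{4}\log M.
\end{equation}

Next we choose a test polynomial. It contains a Chebyshev polynomial $T_{D}$, which isolates one point much as in \cite{BEK}. With $\bar y:=y_{m+1}(N_{0})$, let
\[
Q(y):=y^{p+1}\Big(\frac{1+\bar\omega y}{2}\Big)^{J}T_{D}\Big(\frac{\bar\omega y}{\bar y}\Big)=\sum_{j=p+1}^{2J}Q_{j}y^{j},\qquad
\Theta(\tau):=\sum_{j}Q_{j}G_{j}(\tau).
\]
Since $\bar y\to1$, we have $\sum|Q_{j}|\le4^{D}=e^{o(J)}$. Since $\omega\ne1$, we have $|1+\bar\omega y|/2\le1-c$ on $[0,1]$, and therefore $|Q(y)|\le y^{p}e^{-cJ}$ there.

Consider the half-strip $|\Re\tau-\tau_{0}|\le\frac{\gamma}{4}\log M$, $\Im\tau\ge0$. By \eqref{eq:real} and Lemma~\ref{lem:top}, $|\Theta|\le e^{-cJ}$ on its base. By \eqref{eq:sharp}, $|\Theta|\le e^{2J}$ everywhere on it. The harmonic measure of the base at $\tau_{0}+2\pi\ii$ tends to $1$. Consequently,
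\begin{equation}\label{eq:small}
\Theta(\tau_{0}+2\pi\ii)\to0\quad\text{as }M\to\infty.
\end{equation}

On the other hand, \eqref{eq:mono} and \eqref{eq:real} give, with $y_{i}=y_{i}(N_{0})$,
\[
\Theta(\tau_{0}+2\pi\ii)=\omega^{p+1}\sum_{i\ge m}\chi(i)\,y_{i}^{p+1}\Big(\frac{1+y_{i}}{2}\Big)^{J}T_{D}\Big(\frac{y_{i}}{y_{m+1}}\Big)+o(1).
\]
The terms with $i>m$ contribute $O(N_{0})$. By Lemma~\ref{lem:top}, $y_{m}=1-O(1/N_{0})$ and $y_{m}/y_{m+1}\ge1+c/N_{0}$. As $J/N_{0}\to0$, the term with $i=m$ has modulus at least
\[
c\exp\big(cD/\sqrt{N_{0}}\big)\ge c\exp\big(cM^{0.05}\big).
\]
This contradicts \eqref{eq:small}.
\end{proof}

\subsection{The irreducibility theorem}

\begin{thm}\label{thm:main}
Let $q_{n}=n^{\gamma}$ and $b_{n}=n^{\alpha}$ with $0\le\alpha<\gamma$. The spectral Riemann surface $\mathcal{G}$ of $L+zB$ is irreducible in each of the following cases:
\begin{enumerate}
\item[i)] $\alpha>0$, $\alpha\ne\gamma/2$, and $1/\alpha$ is not an even integer;
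\item[ii)] $\gamma=2$ and $\alpha\in[0,2)$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i), every equivalence class is eventually periodic by Theorem~\ref{thm:per}. By Proposition~\ref{prop:noper}, it equals $\N$. For $\gamma=2$, the exponents not covered by (i) are $0$, $1$, and $1/(2m)$, $m\in\N$. All of them are covered by Proposition~\ref{prop:special}. In both cases, Lemma~\ref{lem:comp} completes the proof.
\end{proof}

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main}, for any $m,n\in\N$ there is a closed path in the $z$-plane, based at $0$, along which the eigenvalue starting at $q_{m}$ continues analytically to the one starting at $q_{n}$.
\end{cor}

\begin{proof}
The points near which $\mathcal{G}$ is not a graph over the $z$-plane form a discrete subset of $\mathcal{G}$. Since $\mathcal{G}$ is irreducible, the complement of this subset is connected.
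\end{proof}

For $\gamma\ne2$, we do not decide the exponents omitted in part (i). The following example shows that some restriction is necessary.

\begin{example}
Let $\gamma=1$ and $\alpha=1/2$. Then $H(z)=a^{*}a+1+z(a+a^{*})$ is the displaced harmonic oscillator, and $E_{n}(t)=n-t$. The surface $\mathcal{G}$ is a union of infinitely many disjoint parabolas. Both steps of the proof fail here. The spectral measure of $B$ is Gaussian, so the Jost functions have no zeros, and the monodromy factor in \eqref{eq:mono} is $\omega=1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADM} J.~Adduci, P.~Djakov, B.~Mityagin, \emph{Convergence radii for eigenvalues of tri-diagonal matrices}, Lett. Math. Phys. 91 (2010), 45--60.

\bibitem{BW} C.~M.~Bender, T.~T.~Wu, \emph{Anharmonic oscillator}, Phys. Rev. 184 (1969), 1231--1260.

\bibitem{BEK} P.~Borwein, T.~Erd\'elyi, G.~K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. 79 (1999), 22--46.

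\bibitem{DM} P.~Djakov, B.~Mityagin, \emph{Trace formula and spectral Riemann surfaces for a class of tri-diagonal matrices}, J. Approx. Theory 139 (2006), 293--326.

\bibitem{EG} A.~Eremenko, A.~Gabrielov, \emph{Analytic continuation of eigenvalues of a quartic oscillator}, Comm. Math. Phys. 287 (2009), 431--457.

\bibitem{FK} A.~Fedotov, F.~Klopp, \emph{The complex WKB method for difference equations and Airy functions}, SIAM J. Math. Anal. 51 (2019), 4413--4447.

\bibitem{KR} M.~Klein, E.~Rosenberger, \emph{Harmonic approximation of difference operators}, J. Funct. Anal. 257 (2009), 3409--3453.

\bibitem{LG} P.~Lelong, L.~Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.

\bibitem{MSW} J.~Meixner, F.~W.~Sch\"afke, G.~Wolf, \emph{Mathieu Functions and Spheroidal Functions and Their Mathematical Foundations}, Lecture Notes in Math. 837, Springer, 1980.

\bibitem{Ne} A.~I.~Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

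\bibitem{Sh} B.~Shapiro, \emph{Reducibility of spectral curves of finite Jacobi pencils}, arXiv:2605.14817 (2026).

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{St} F.~\v{S}tampach, \emph{The characteristic function for complex doubly infinite Jacobi matrices}, Integral Equations Operator Theory 88 (2017), 501--534.

\bibitem{SS} F.~\v{S}tampach, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The characteristic function for Jacobi matrices with applications}, Linear Algebra Appl. 438 (2013), 4130--4155.

\bibitem{Vo} H.~Volkmer, \emph{On Riemann surfaces of analytic eigenvalue functions}, Complex Var. Theory Appl. 49 (2004), 169--182.

\end{thebibliography}

\end{document}
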